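\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorems}{Main Theorems}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZR}{\mathrm{ZR}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\of}{\subseteq}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pow}{\mathcal P}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Bi-interpretation in Zermelo set theory with ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freire and Hamkins found nontrivial bi-interpretations in Zermelo set theory, using a model that lacks the cumulative hierarchy. We prove that they occur even in the theory $\ZR$, in which every set lies in some $V_\alpha$, and even in the presence of $\Sigma_1$-collection. There are transitive models of this theory that are bi-interpretable without parameters but not elementarily equivalent. So $\ZR$ is neither tight nor solid, which answers a question recorded by Enayat and \L e\l yk. The amount of collection is optimal for models satisfying Jensen covering: our models satisfy covering, whereas $\ZR$ with covering and $\Sigma_2$-collection is solid.
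\end{abstract}

\maketitle

\section{Introduction}

Two models are bi-interpretable when each contains a definable copy of the other, and each can define an isomorphism with the copy of itself that is reached by going there and back. Among models of $\ZF$ this happens only in the trivial way. (The terminology is reviewed in section~\ref{S.background}.)

\begin{theorem}[Enayat \cite{E}]
$\ZF$ is solid, and therefore semantically tight and tight.
\end{theorem}

The proof compares the cumulative hierarchies of the two models level by level, using separation to see that neither model misses a subset found in the other. Freire and Hamkins \cite{FH} showed that the theorem fails for Zermelo set theory Z and for $\ZFC$ without power set, and they asked how strong a theory with such a failure can be. In their examples the hierarchy is unavailable; their model of Z does not even contain $V_\omega$. Later counterexamples restrict separation or comprehension instead. Enayat and \L e\l yk \cite{EL,EL2} treat the $\Pi_n$ consequences of $\ZF$, Glazer and Meadows \cite{GM} treat Kripke--Platek set theory with full set induction and many extensions of it by axioms of bounded complexity, and Freire and Williams \cite{FW} treat fragments of class theory and second-order arithmetic.

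This leaves the theory $\ZR$, Zermelo set theory with the axiom of ranks, which has both full separation and the full hierarchy. Glazer has sketched a proof that $\ZR$ with the axiom of choice is solid. His result is reported in \cite[\S4]{EL2}, where the solidity of $\ZR$ itself is listed as open. We show that $\ZR$ is not even tight. Write $\ZR_n$ for $\ZR$ with $\Sigma_n$-collection, and $\Cov$ for the conclusion of Jensen's covering theorem for $L$.

\begin{maintheorems}\
\begin{enumerate}
\item There are transitive models of $\ZR_1+\Cov$ that are bi-interpretable without parameters, but not elementarily equivalent.
\item Hence neither $\ZR$ nor $\ZR_1$ is tight, semantically tight or solid.
\item The models in \textup{(1)} are synonymous, and V\"a\"an\"anen's internal categoricity theorem fails for $\ZR$, even for well-founded models.
\item $\ZR_2+\Cov$ is solid. Thus $\ZR_n+\Cov$ is tight if and only if $n\geq2$.
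\item If $\ZF$ is consistent, then for every $n$ it has a solid proper subtheory containing $\ZR_n$.
\end{enumerate}
\end{maintheorems}

These are theorems \ref{T.main}, \ref{T.synonymy} and \ref{T.solid} and corollary \ref{C.subtheory}.

Here is the weak point in the level-by-level comparison. Without replacement, a set of one model can be a proper class of the other. The partial isomorphisms are then classes, each successor step adds a quantifier to their definition, and at a limit step there may be no single formula defining them all. We arrange for this to happen. Each of our models is generated over a common inner model $W$ by two inverse systems of group orbits, which we call towers. A further tower $T$, spread cofinally through the ranks of $W$, definably converts the towers of one model into copies of the towers of the other. Separation survives because a formula with $m$ quantifiers can detect only an $m$th approximation to $T$.

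Several ingredients are adapted from elsewhere. Representing points by sets of generic sets goes back to Cohen and to Jech and Sochor (see \cite{J}), and coding by the presence of generics goes back to McAloon \cite{Mc}. Models of $\ZF$ that agree for several power sets above the ordinals were studied by Monro \cite{Mo}. Our approximating subgroups follow Solecki's analysis of Polishable subgroups \cite{So}, and lemma \ref{L.retag} is modeled on Steel's retagging lemma \cite{St}.

\section{Background on interpretations and forcing}\label{S.background}

We use the definitions of \cite{FH}. Interpretations may use tuples and definable quotients. Parameters are allowed in interpretations between models, but not between theories. A theory is \emph{tight} if any two bi-interpretable extensions of it in its own language have the same consequences, and \emph{semantically tight} if any two bi-interpretable models of it are isomorphic. It is \emph{solid} if, whenever $M$, $N$ and $K$ are models of it, $M$ interprets $N$, $N$ interprets $K$, and $M$ defines an isomorphism $M\cong K$, then $M$ defines an isomorphism $M\cong N$. Solidity implies semantic tightness, which implies tightness. Bi-interpretations can be composed.

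\begin{lemma}\label{L.parameters}
Suppose that transitive sets $M$ and $N$ are bi-interpretable by interpretations that use no parameters. Then the two isomorphisms are also definable without parameters, and so the complete theories of $M$ and $N$ are bi-interpretable.
\end{lemma}

\begin{proof}
That a given formula defines from $p$ an isomorphism of the universe with its copy is a first-order property of $p$. Transitive sets are rigid, so all such $p$ yield the same isomorphism, and $p$ can be quantified away.
\end{proof}

The theory $\ZR$ consists of extensionality, pairing, union, infinity, power set, foundation, the full separation scheme and the axiom of ranks: the sequence $\seq{V_\beta\mid\beta\leq\alpha}$ exists for every ordinal $\alpha$, and every set belongs to some $V_\alpha$. Scott's trick is available in $\ZR$. The theory $\ZR_1$ includes Kripke--Platek set theory and proves the Mostowski collapse theorem, and the union of the theories $\ZR_n$ is $\ZF$. The sentence $\Cov$ says that every set $x$ of ordinals is contained in a constructible set of ordinals of size at most $\max(|x|,\aleph_1)$. By Jensen's covering theorem \cite[ch.~18]{J}, it holds in every model of $\ZFC$ without $0^\sharp$, and in particular in every set-forcing extension of $L$.

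We write $L(A)$ for the least inner model of $\ZF$ having $A$ as an element. Two standard forcing facts will be used repeatedly.
\begin{itemize}
\item[(F1)] (Easton's lemma.) In $\ZFC$, for regular $\kappa$, a ${<}\kappa$-closed poset remains ${<}\kappa$-distributive after $\kappa$-c.c.\ forcing.
\item[(F2)] If $A\of B$ are transitive models of $\ZF$ and $H$ is generic over $B$ for a poset in $A$, then every subset of $A$ lying in $A[H]\cap B$ lies in $A$.
\end{itemize}
For (F2), some condition forces over $B$ that the given name from $A$ equals a check name, and $A$ can compute the set from that condition.

\section{Towers of group actions}\label{S.towers}

Let $C$ be the group $2^\omega$ under pointwise addition modulo $2$. This group and the subgroups below are always computed in $L$. Fix a computable pairing bijection with $\seq{i,j}\geq i$, and call $\{\seq{i,j}\mid j<\omega\}$ the $i$th \emph{column}. Every number below $k$ then lies in one of the first $k$ columns.

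If $\gamma\in C$ has only finitely many $1$s in each column, let $\partial\gamma(i)$ be the parity of the number of $1$s in column $i$. Otherwise $\partial\gamma$ is undefined. Put
\begin{align*}
\Gamma^m_n&=\{\gamma\in C\mid \gamma,\partial\gamma,\dots,\partial^m\gamma\text{ are defined and vanish on the first $n$ columns}\},\\
\Gamma_n&=\textstyle\bigcap_m\Gamma^m_n.
\end{align*}
These are subgroups, decreasing in both indices. Call a descending sequence of subgroups $\seq{\Delta_k}_k$ \emph{complete} if, whenever $\gamma_{k+1}-\gamma_k\in\Delta_k$ for all $k$, there is $\gamma\in C$ with $\gamma-\gamma_k\in\Delta_k$ for all $k$.

\begin{lemma}\label{L.groups}
The following hold in $L$ for all $m$ and $n$.
\begin{enumerate}
\item $\Gamma^{m+1}_n=\bigcap_k(\Gamma_n+\Gamma^m_k)$.
\item $\Gamma_n=\bigcap_k(\Gamma_n+\Gamma^k_k)$.
\item $\Gamma^n_n\not\of\Gamma_0$.
\item The sequences $\seq{\Gamma^m_k}_k$ and $\seq{\Gamma^k_k}_k$ are complete.
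\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that for each $k$ there is $\delta_k\in\Gamma_n$ with $\gamma-\delta_k\in\Gamma^m_k$. The case $k=n$ gives $\gamma\in\Gamma^m_n$. Since $\partial^m\gamma$ agrees with $\partial^m\delta_k$ on the first $k$ columns, $\partial^{m+1}\gamma$ is defined and agrees with $\partial^{m+1}\delta_k$ below $k$. So it vanishes on the first $n$ columns.

Conversely, let $\gamma\in\Gamma^{m+1}_n$ and $k\geq n$. Truncate $\partial^{m+1}\gamma$ at $k$, and put one further $1$, beyond $k$, in each column having an odd number of $1$s. The result $\eta_{m+1}$ has finite support, vanishes on the first $n$ columns, and satisfies $\partial\eta_{m+1}=0$. For $l=m,\dots,0$, let $\eta_l$ agree with $\partial^l\gamma$ on the first $k$ columns and have exactly $\eta_{l+1}(i)$ many $1$s in each column $i\geq k$. Inductively, $\eta_l$ has finite support, agrees with $\partial^l\gamma$ below $k$, and satisfies $\partial\eta_l=\eta_{l+1}$. So $\eta_0\in\Gamma_n$ and $\gamma-\eta_0\in\Gamma^m_k$.

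(2) By (1), the right side is contained in every $\Gamma^{m+1}_n$.

(3) Define $\sigma\eta$ to be $\eta(i)$ at $\seq{i,0}$ and $0$ elsewhere. Then $\partial\sigma\eta=\eta$, and if $\eta$ vanishes on the first $n$ columns, so does $\sigma\eta$. If $\eta$ is the characteristic function of column $n$, then $\sigma^n\eta\in\Gamma^n_n$, but $\partial^{n+1}\sigma^n\eta$ is undefined.

(4) If $\varepsilon_k\in\Gamma^m_k$ for all $k\geq n$, then for each $l\leq m$ only finitely many terms of $\sum_{k\geq n}\partial^l\varepsilon_k$ are nonzero on any given column. So $\partial$ may be applied termwise $m$ times, and $\sum_{k\geq n}\varepsilon_k\in\Gamma^m_n$. Hence $\gamma=\gamma_0+\sum_k(\gamma_{k+1}-\gamma_k)$ works for both sequences; for the second, take $m=n$.
\end{proof}

Let $\seq{\Delta_n}_n\in L$ be a descending sequence of subgroups with $\Gamma_n\of\Delta_n$. A \emph{tower} $Y$ of this \emph{type} consists of nonempty sets $Y_n$, its levels, each carrying a transitive action $y\mapsto y+\gamma$ of $C$ with stabilizer $\Delta_n$, together with equivariant projections $Y_{n+1}\to Y_n$. The \emph{standard} tower has levels $C/\Delta_n$. A \emph{thread} is a sequence of points $y_n\in Y_n$ respecting the projections. A thread identifies a tower with the standard one, but in the absence of choice there may be no thread.

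A tower is \emph{over} a tower $Q$ if it comes with equivariant maps $Y_n\to Q_n$ commuting with the projections. Two towers of the same type over $Q$, having threads over the same thread of $Q$, are isomorphic over $Q$: match the two threads and extend equivariantly.

The \emph{derived system} $Y'$ of a tower $Y$ is defined as follows. A point of $Y'_n$ is a sequence $\seq{O_k}_{k<\omega}$ in which $O_k$ is a $\Gamma_n$-orbit in $Y_k$ and $O_{k+1}$ projects onto $O_k$. The group acts coordinatewise. The projection $Y'_{n+1}\to Y'_n$ enlarges each orbit, and the map $Y'_n\to Y_n$ selects the unique member of $O_n$. A thread $y$ of $Y$ \emph{induces} the thread $y'_n=\seq{y_k+\Gamma_n}_k$ over it, and this operation commutes with translation.

\begin{lemma}\label{L.derived}
Assume $\ZF$ and that every subset of $\omega_1^L$ is constructible. If a tower $Y$ has a thread and its type $\seq{\Delta_k}_k$ is complete, then $Y'$ is a tower, and the stabilizer of its $n$th level is $\bigcap_k(\Gamma_n+\Delta_k)$.
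\end{lemma}

\begin{proof}
Use the thread $y$ to identify $Y$ with the standard tower. A point of $Y'_n$ is then a descending sequence of cosets $\gamma_k+\Gamma_n+\Delta_k$, and by hypothesis the sequence of their $L$-least representatives is in $L$. Adjusting these successively by elements of $\Gamma_n$, we may assume that $\gamma_{k+1}-\gamma_k\in\Delta_k$. By completeness, the point is a translate of $y'_n$. The stabilizer of $y'_n$ is as stated.
\end{proof}

Under the same hypothesis, let $Q$ be a tower of type $\seq{\Gamma^0_n}_n$ with a thread. By lemmas \ref{L.groups} and \ref{L.derived}, its $m$th derived system $Q^{(m)}$ is a tower of type $\seq{\Gamma^m_n}_n$. The diagonal and its derived system,
$$R(Q)=\seq{Q^{(n)}_n}_n\qquad\text{and}\qquad P(Q)=R(Q)',$$
are towers over $Q$, of types $\seq{\Gamma^n_n}_n$ and $\seq{\Gamma_n}_n$ respectively. The thread of $Q$ induces a thread in each of these towers, but the definitions of the towers do not mention the thread.

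\section{Coding three towers into a transitive model}\label{S.coding}

We begin in $L$, making the $L$-least choice whenever there is a choice to make. Let $Q^0$ and $Q^1$ be copies of the standard tower of type $\seq{\Gamma^0_n}_n$, and $T$ a copy of the standard tower of type $\seq{\Gamma_n}_n$, with all levels disjoint. Let $\mathcal A$ be the structure on their points having the following relations: the graph of each translation on each level, the graph of each projection, and
$$B_n=\{(t,q^0,q^1)\in T_n\times Q^0_n\times Q^1_n\mid t\of q^0+q^1\text{ as cosets}\}.$$
Index these relations without repetition by countable ordinals. Any given tuple satisfies only finitely many of them. The points of $Q^0$ and $Q^1$ have \emph{stage} $0$, the points of $T_n$ have stage $n$, and the stage of a relation is the largest stage of a point that it involves.

Let $\lambda_0<\lambda_1<\cdots$ be the first $\omega$ fixed points of the aleph function, with supremum $\lambda$. Put $\kappa_j=\lambda_j^+$ and $\theta_j=\aleph_{\kappa_j}$, so that $\theta_j<\lambda_{j+1}$. To the finite partial functions $s$ from $\kappa_j$ to $2$, assign distinct cardinals $\mu^j_s<\theta_j$ of the form $\nu^{++}$ with $\nu\geq\kappa_j$. Let $\PP$ be the finite-support product of the following factors, for $j<\omega$, which we call the factors of stage $j$:
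\begin{itemize}
\item for each point $a$ of stage $j$ and each $i<\omega$, a copy of $\Add(\kappa_j,1)=2^{<\kappa_j}$, adding $x_{a,i}:\kappa_j\to2$;
\item one \emph{marking factor}, the full-support product $\prod_s\Add(\mu^j_s,1)$, adding $\seq{g^j_s}_s$.
\end{itemize}
Each factor of stage $j$ is ${<}\kappa_j$-closed, and the product $\PP_{\leq j}$ of the factors of stage at most $j$ has size less than $\lambda_{j+1}$.

Let $G\of\PP$ be any $L$-generic filter, and work in $L[G]$. We represent the point $a$ by $D_a=\{x_{a,i}\mid i<\omega\}$. These sets are pairwise disjoint, and we write $\bar{\mathcal A}$, $\bar Q^0$, $\bar Q^1$ and $\bar T$ for the copies under $a\mapsto D_a$.

A \emph{fact} of stage $j$ is a function $f:\kappa_j\to2$ that codes, in a fixed canonical way, a tuple $(r,x_1,\dots,x_l)$ such that $r$ indexes a relation of stage $j$ holding of some $(a_1,\dots,a_l)$ with $x_1\in D_{a_1},\dots,x_l\in D_{a_l}$. Its \emph{marker} is $\seq{g^j_s\mid s\of f\text{ finite}}$. The \emph{generators} of stage $j$ are the $x_{a,i}$ and the markers of that stage. For a finite set $E$ of pairs $(a,i)$, let $h_E$ list the corresponding $x_{a,i}$ and the markers of the finitely many facts formed from them. Define
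\begin{align*}
X_j&=\textstyle\bigcup\{\pow(\theta_j)\cap L[h_E]\mid E\text{ is a finite set of pairs of stage at most }j\},\\
W_j&=L(X_j),\qquad U_j=L\bigl(X_j,\seq{D_a\mid a\text{ has stage at most }j}\bigr).
\end{align*}
Also put $U_{-1}=L$ and $U=L(\vec X,\vec D)$, where $\vec X=\seq{X_j}_j$ and $\vec D=\seq{D_a}_a$. Every element of $W_j$ is definable in $W_j$ from $X_j$, ordinals and some $h_E$ of stage at most $j$. The same holds for $U_j$, with its sequence of sets $D_a$ as a further parameter.

\begin{lemma}\label{L.distributive}
Let $A\of L[G_{\leq j}]$ be an inner model of $\ZF$, and let $H$ be the restriction of $G$ to finitely many factors of stage above $j$. Then $A[H]$ has no new subsets of $V_\alpha^A$ for $\alpha<\lambda_{j+1}$.
\end{lemma}

\begin{proof}
In $L[G_{\leq j}]$ the cardinal $\lambda_{j+1}$ is a beth fixed point, so $V_\alpha^A$ has size less than $\kappa_{j+1}$ there. Apply (F1) and then (F2).
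\end{proof}

Applying this to the models $A=L[h_E]$, we see that $X_j=X_k\cap\pow(\theta_j)$ for $j\leq k$. So the models $W_j$ and $U_j$ increase with $j$.

The purpose of the markers is to make the facts definable. Call a subset of $\mu$ \emph{fresh} if it is not in $L$, but its intersection with each $\xi<\mu$ is.

\begin{lemma}\label{L.marking}
A function $f:\kappa_j\to2$ is a fact of stage $j$ if and only if there is a single $w\in X_j$ such that $L[w]$ has a fresh subset of $\mu^j_s$ for every finite $s\of f$.
\end{lemma}

\begin{proof}
If $f$ is a fact, let $w$ code its marker. Suppose that $f$ is not a fact, and let $w\in L[h_E]$, with $E$ of stage at most $j$. Choose a finite $s\of f$ contained in none of the finitely many facts of stage $j$ formed from $E$, and write $\mu=\mu^j_s=\nu^{++}$. Then $h_E$ lies in the extension of $L$ by the factors indexed by $E$ and the marking factors of stage at most $j$, with the coordinate $\Add(\mu,1)$ deleted. This forcing is the product of a poset of size at most $(\nu^+)^{\kappa_j}=\nu^+$ and a ${\leq}\mu$-closed poset. By (F1), the second adds no subsets of $\mu$ over the first. The first adds no fresh subset of $\mu$, because a single condition in the generic would decide unboundedly many of its initial segments.
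\end{proof}

The translations by $0$ are among our relations, so the facts determine the sets $D_a$ and their levels, as well as the relations between them. Hence the part of $\bar{\mathcal A}$ of stage at most $j$ is definable in $W_j$ from $X_j$. This does not give us the labelling $a\mapsto D_a$. The labelling of any one level of stage at most $j$ does belong to $W_j$, however, since it is determined by a single point.

By an \emph{assertion over $(j,E)$}, where $j\geq-1$, we mean a statement that $U$ satisfies some formula whose parameters are $\vec X$, $\vec D$, $h_E$ and elements of $U_j$. When $G$ is replaced by another generic, $U$, $\vec X$, $\vec D$ and $h_E$ are to be recomputed.

\begin{lemma}\label{L.homogeneity}\
\begin{enumerate}
\item An assertion over $(j,E)$ keeps its truth value when $G$ is replaced by an $L$-generic filter that agrees with it on the stages at most $j$, on $E$, and on the marking factors.
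\item A set $Y\of U_j$ defined by an assertion over $(j,E)$ belongs to $U_j(h_E)$, the least inner model of $\ZF$ that includes $U_j$ and contains $h_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tail $G_{>j}$ is generic over $U_j$, and $\vec X$, $\vec D$ and $h_E$ have natural $\PP_{>j}$-names in $U_j$. Indeed, the generators of stage above $j$ are computed from the tail and the labelled sets $D_a$ of stage at most $j$. For $k>j$, the set $X_k$ consists of the subsets of $\theta_k$ constructible from finitely many generators of stages $j+1,\dots,k$ together with, if $j\geq0$, one member of $X_j$.

The objects so named are unchanged when we permute the indices $i$ in the pairs $(a,i)\notin E$ of stage above $j$. Given a condition $p$, let $p^-$ be its restriction to $E$ and the marking factors. Such a permutation can move $p$ so as to be compatible with any given extension of $p^-$. So if $p$ forces an assertion over $(j,E)$, then so does $p^-$. This proves (1).

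For (2), say that $p=p^-$ \emph{fits} if it agrees with $x_{a,i}$ for $(a,i)\in E$ and with each $g^k_s$ that occurs in a marker of $h_E$. We claim that $y\in Y$ just in case some fitting condition forces the defining assertion of $y$; this defines $Y$ in $U_j(h_E)$. The forward direction was just shown. Conversely, suppose that $p$ fits, and overwrite the marking coordinates of $G$ with $p$. The overwritten bits form a condition, which is in $L$, so we have merely flipped a constructible set of bits. The new filter is therefore generic, and it contains $p$. It has the same $\vec D$ and $h_E$. It has the same $\vec X$ as well, since each marker is interconstructible with its altered version. So the assertion forced by $p$ is true.
\end{proof}

Next we describe the symmetries of $\mathcal A$. A triple $\pi=(\gamma^0,\gamma^1,\tau)\in C^3$ acts on points by translating $Q^0$, $Q^1$ and $T$ by its respective coordinates. Its \emph{defect} is $\gamma^0+\gamma^1+\tau$. If the defect lies in $\Gamma^0_k$, then $\pi$ preserves all relations of stage at most $k$. In that case, let $G^{\pi,k}$ be the generic obtained from $G$ by putting $x_{\pi a,i}$ in the place of $x_{a,i}$ for each $a$ of stage at most $k$, and changing nothing else. It has the same facts and generators of stage at most $k$, and hence the same $X_k$ and $W_k$. Its facts of higher stage may be different.

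Let $\QQ\in W_0$ be the poset $\bigcup_n\bar Q^0_n\times\bar Q^1_n$, in which a pair is stronger than its projections. The group $C^2$ acts on $\QQ$ by translation. Let $b^0$ and $b^1$ be the threads of $\bar Q^0$ and $\bar Q^1$ labelled by the zero cosets, and let $b$ be the filter consisting of the pairs $b_n=(b^0_n,b^1_n)$. Passing to $G^{\pi,k}$ replaces $b$ with $b+(\gamma^0,\gamma^1)$. Finally, put
$$W=\bigcup_j\,(W_j\cap V_\lambda).$$

\begin{lemma}\label{L.W}
Let $0\leq j\leq k$.
\begin{enumerate}
\item Every set of ordinals in $U_k$ lies in some $L[h_E]\of W_k$, and $\pow(\theta_j)\cap U_k=X_j$.
\item $b$ is $\QQ$-generic over $W_j$, and $W_j[b]=U_j$.
\item $W_j$ and $W_k$ have the same sets of rank below $\lambda_{j+1}$.
\item $\bar{\mathcal A}$, with its levels and its action of $C$, is definable in $W$ without parameters. One formula without parameters defines $W$ in every transitive set between $W$ and $\bigcup_j(U_j\cap V_\lambda)$.
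\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such a set is defined by an assertion over $(-1,E)$, with $E$ of stage at most $k$. Apply lemma \ref{L.homogeneity}(2).

(2) Let $\mathcal D\in W_j$ be dense, defined from $X_j$, $h_E$ and ordinals. Take $n\geq j$ above the levels of all points mentioned in $E$. Some condition in $\mathcal D$ extends $b_n$, and it has the form $b_l+\delta$ with $\delta=(\delta^0,\delta^1)\in\Gamma^0_n\times\Gamma^0_n$. The triple $\pi=(\delta^0,\delta^1,0)$ fixes the points of $E$ and has defect in $\Gamma^0_j$. So the assertion $b_l+\delta\in\mathcal D$, which is over $(-1,E)$, holds also for $G^{\pi,j}$. That generic has the same $\mathcal D$, but has $b+\delta$ in place of $b$. Hence $b_l=b_l+\delta+\delta\in\mathcal D$. For the second claim, $b$ and one point of $\bar T_j$ determine the labelling of all points of stage at most $j$.

(3) Argue by induction on $\alpha<\lambda_{j+1}$, and let $Y\in W_k$ be a subset of $V_\alpha^{W_j}$. By lemma \ref{L.homogeneity}(2), $Y$ lies in some $U_j(h_E)$, and so by lemma \ref{L.distributive} it lies in $U_j=W_j[b]$. Since $b$ is generic over $W_k$, (F2) gives $Y\in W_j$.

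(4) As $\lambda$ is a beth fixed point in $L[G_{\leq j}]$, condensation gives $W_j\cap V_\lambda=L_\lambda(X_j)$, and likewise for $L$ and for $L[w]$ when $w\in X_j$. The proper initial segments of these hierarchies belong to $W$. So any of the transitive sets in question defines $L_\lambda$, and with it the sequences of cardinals that we chose. By (1), it defines $X_j$ as the power set of $\theta_j$, uniformly in $j$. It therefore defines $W=\bigcup_jL_\lambda(X_j)$, and it defines the facts by lemma \ref{L.marking}.
\end{proof}

\section{Two models of $\ZR$ with $\Sigma_1$-collection}\label{S.models}

Our models come from symmetric extensions by $\QQ$, using the group $C^2$ and the filter generated by a descending sequence of subgroups $\Lambda_n$. We take
$$\Lambda_n=\Gamma_n\times\Gamma^n_n\quad\text{for }M,\qquad\qquad\Lambda_n=\Gamma^n_n\times\Gamma_n\quad\text{for }N.$$
Let $M_j$ and $N_j$ be the corresponding symmetric extensions of $W_j$ by $b$. They are models of $\ZF$ between $W_j$ and $U_j$. Define
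$$M=\bigcup_j\,(M_j\cap V_\lambda)\qquad\text{and}\qquad N=\bigcup_j\,(N_j\cap V_\lambda).$$
The arguments of this section use only that $\Lambda_n\of\Gamma^n_n\times\Gamma^n_n$, so they apply to both models. We write them for $M$.

In $W_j$, the hereditarily symmetric names are stratified by the sets $\HS_\alpha$, where $\HS_0$ is empty, $\HS_{\alpha+1}$ consists of the subsets of $\HS_\alpha\times\QQ$ fixed by some $\Lambda_n$, and we take unions at limits. Each $\HS_\alpha$ is closed under $C^2$, and $(\delta\dot y)^c=\dot y^{c+\delta}$ for every translate $c$ of $b$. Any name $\dot y\in W_j$ has a \emph{symmetrization}
$$\{(\varepsilon\dot z,\,q+\varepsilon)\mid \dot z\in\HS_\alpha,\ q\Vdash\dot z\in\dot y,\ \varepsilon\in\Lambda_n\}.$$
This name belongs to $\HS_{\alpha+1}$, is fixed by $\Lambda_n$, and has at $c$ the value
$$\{\dot z^b\mid\dot z\in\HS_\alpha\}\cap\bigcup_{\varepsilon\in\Lambda_n}\dot y^{c+\varepsilon}.$$
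It follows by induction that $V_\alpha^{M_j}=\{\dot z^b\mid\dot z\in\HS_\alpha\}$. We also obtain a test for membership:
\begin{equation}\label{E.test}
\text{if $Y\of M_j$, $\dot y\in W_j$, and $\dot y^{b+\varepsilon}=Y$ for all $\varepsilon\in\Lambda_n$, then $Y\in M_j$.}\tag{$*$}
\end{equation}

By lemma \ref{L.W}(3), the sets $\HS_\alpha$ for $\alpha<\lambda_{j+1}$ are the same in all $W_k$ with $k\geq j$. So $M$ and $M_j$ have the same sets of rank below $\lambda_{j+1}$, and therefore $M$ satisfies every axiom of $\ZR$ except perhaps separation. It also satisfies $\Cov$. For a set of ordinals in $M$ lies, together with a bijection to its cardinality, in some $L[h_E]$, and the covering theorem applies there.

For separation we need to know that a formula cannot detect a sufficiently small defect. Write $M(G)$ to show the dependence on the generic, and note that $G$ and $G^{\pi,k}$ yield the same $M_k$.

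\begin{lemma}\label{L.retag}
Suppose that the defect of $\pi$ lies in $\Gamma^m_k$, that $\varphi$ has quantifier depth at most $m$, and that $\vec y\in M_k\cap V_\lambda$. Then
$$M(G)\models\varphi(\vec y)\quad\Longleftrightarrow\quad M(G^{\pi,k})\models\varphi(\vec y).$$
\end{lemma}

\begin{proof}
We use induction on $\varphi$, simultaneously for all $G$, $\pi$ and $k$. The atomic and Boolean cases are immediate. Suppose that $\pi=(\gamma^0,\gamma^1,\tau)$ has defect $\varepsilon\in\Gamma^{m+1}_k$, that $\psi$ has depth at most $m$, and that $M(G)\models\psi(z,\vec y)$. Choose $l\geq k$ with $z\in M_l$.

By lemma \ref{L.groups}(1), there is $\delta\in\Gamma_k$ with $\varepsilon+\delta\in\Gamma^m_l$. The triple $\rho=(\gamma^0,\gamma^1,\tau+\delta)$ has this defect, and so $M(G^{\rho,l})\models\psi(z,\vec y)$ by induction. Since $\delta$ acts trivially on $T_0,\dots,T_k$, the generics $G^{\rho,l}$ and $G^{\pi,k}$ agree on the stages at most $k$. They also agree on the marking factors. The statement $M\models\exists z\,\psi(z,\vec y)$ is an assertion over $(k,\varnothing)$, so by lemma \ref{L.homogeneity}(1) it holds for $G^{\pi,k}$. The converse follows because applying $\pi$ twice returns us to $G$.
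\end{proof}

\begin{lemma}\label{L.separation}
$M$ satisfies the full separation scheme.
\end{lemma}

\begin{proof}
Let $Y=\{y\in u\mid M\models\varphi(y,p)\}$, where $\varphi$ has quantifier depth $m$, and where $u=\dot u^b$ and $p=\dot p^b$ for hereditarily symmetric names in $W_j$. By lemma \ref{L.homogeneity}(2), $Y\in U_j$, so $Y=\dot y^b$ for some name $\dot y\in W_j$. Fix definitions of the three names from $X_j$, ordinals and some $h_E$. Take $n\geq j,m$ above the levels of the points mentioned in $E$, and so large that $\Lambda_n$ fixes $\dot u$ and $\dot p$.

Let $\varepsilon=(\varepsilon^0,\varepsilon^1)\in\Lambda_n$. The triple $\pi=(\varepsilon^0,\varepsilon^1,0)$ fixes the points of $E$ and has defect in $\Gamma^n_n\of\Gamma^m_j$. The equation
$$\dot y^b=\{y\in\dot u^b\mid M\models\varphi(y,\dot p^b)\}$$
is an assertion over $(-1,E)$, so it holds for $G^{\pi,j}$. That generic yields the same three names, and has $b+\varepsilon$ in place of $b$. Therefore
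$$\dot y^{b+\varepsilon}=\{y\in u\mid M(G^{\pi,j})\models\varphi(y,p)\},$$
which is $Y$ by lemma \ref{L.retag}. So $Y\in M_j$ by \eqref{E.test}.
\end{proof}

Thus $M$ and $N$ are models of $\ZR+\Cov$. The next lemma is needed only for the strengthening to $\ZR_1$.

\begin{lemma}\label{L.collection}
$V^M_{\lambda_{j+1}}\prec_{\Sigma_1}M$ for every $j$. Consequently $M$ satisfies $\Sigma_1$-collection.
\end{lemma}

\begin{proof}
Suppose that $\varphi(y,z)$ holds, where $\varphi$ is $\Delta_0$, $y\in V^M_{\lambda_{j+1}}$ and $z\in M$. We shall find another witness by building a small imitation of the later stages inside $W_j$. Fix $k>j$ with $z\in M_k$, let $\mathbb R$ be the part of $\PP$ at stages $j+1,\dots,k$, and let $\beta=(\lambda^+)^L$. Some $r\in\mathbb R$ forces over $L_\beta[G_{\leq j}]$ that $L(X_k)$ has a hereditarily symmetric name $\dot z$ with $\varphi(y,\dot z^b)$.

In $L$, choose a successor cardinal $\nu<\lambda_{j+1}$ such that $L_\nu$ contains $\PP_{\leq j}$ and names for $y$, $b$ and $X_j$. Take an elementary submodel of $L_\beta$ of size $\nu$, closed under ${<}\nu$-sequences and including $L_\nu\cup\{\nu,\mathbb R,r\}$. Collapse it to $L_{\beta^*}$, and mark images under the collapse by stars. The inverse of the collapse lifts to an elementary embedding $L_{\beta^*}[G_{\leq j}]\to L_\beta[G_{\leq j}]$ fixing $y$, $b$ and $X_j$. So $r^*$ forces the corresponding statement over $L_{\beta^*}[G_{\leq j}]$.

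In $L_{\beta^*}$, let $\mathbb S$ be the full-support product of the marking factors of $\mathbb R^*$ and, for each point $a$ of each stage $l\in(j,k]$, a factor $\Add(\kappa_l^*,\kappa_l^*)$. Let $\mathbb I$ be the poset of finite partial injections that assign to pairs $(a,i)$ coordinates of the $a$th factor. Reading off the assigned coordinates, along with the marking factors, gives a forcing projection of $\mathbb S\times\mathbb I$ onto $\mathbb R^*$, because a condition of $\mathbb S$ leaves infinitely many coordinates of each $a$th factor empty. Fix a pair of conditions projecting to $r^*$.

In $L$, the poset $\mathbb S$ is ${<}\nu$-closed and only $\nu$ of its dense sets lie in $L_{\beta^*}$. So there is an $L_{\beta^*}$-generic $H\in L$ through the first condition. In a further extension, let $J\of\mathbb I$ be $L[G]$-generic through the second. Then $H\times G_{\leq j}\times J$ is $L_{\beta^*}$-generic, and so $H\times J$ projects to an $L_{\beta^*}[G_{\leq j}]$-generic filter on $\mathbb R^*$ containing $r^*$.

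For this filter, the set $D^*_a$ consists of all the Cohen sets added by the $a$th factor of $H$, since $J$ enumerates every coordinate. So the family of the new sets $D_a^*$ is in $L$, as are the new marking generics. The resulting set $X^*_k$ is computed from these objects, from $X_j$, and from the labellings of the finitely many levels $\bar T_j$ and $\bar Q^0_n,\bar Q^1_n$ with $n\leq k$. All of this belongs to $W_j$. Hence $L_{\beta^*}(X^*_k)\of W_j\cap V_{\lambda_{j+1}}$. This model has a hereditarily symmetric name $\dot z$ with $\varphi(y,\dot z^b)$, and $\dot z^b$ is the required witness in $V^M_{\lambda_{j+1}}$.

An instance of $\Sigma_1$-collection is now witnessed by any $V^M_{\lambda_{j+1}}$ that contains its domain and parameters.
\end{proof}

\section{$\ZR$ is neither solid nor tight}\label{S.main}

We are ready for the principal result.

\begin{theorem}\label{T.main}
There are countable transitive models of $\ZR_1+\Cov$ that are bi-interpretable without parameters, but not elementarily equivalent. Hence no subtheory of $\ZR_1+\Cov$ is tight, semantically tight or solid.
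\end{theorem}

We continue with the models $M$ and $N$ in $L[G]$. By lemma \ref{L.W}(1), the hypothesis of lemma \ref{L.derived} holds in every $U_j$. So for $i=0,1$ we may form there the towers $(\bar Q^i)^{(m)}$, $R^i=R(\bar Q^i)$ and $P^i=P(\bar Q^i)$. They do not depend on $j$, since their points are just the translates of the points on the threads induced by $b^i$.

\begin{lemma}\label{L.different}
Both $M$ and $N$ contain $R^0$ and $R^1$ and define them without parameters, by the same formulas. Likewise $M$ contains and defines $P^0$, and $N$ contains and defines $P^1$. But $N$ contains no point of $P^0_0$. So $M$ and $N$ are not elementarily equivalent.
\end{lemma}

\begin{proof}
Use the groups $\Lambda_n$ of $M$, and call a set \emph{supported} if it is definable in $W_0[b]$ from elements of $W_0$ and one of the orbits $b+\Lambda_n$. By \eqref{E.test}, every hereditarily supported set is in $M_0$. Each point of $(\bar Q^i)^{(m)}_k$ is supported, using $n=\max(k,m)$, because the induced point of that level is unchanged when $b^i$ is translated by an element of $\Gamma^m_k$. In the same way each point of $P^0_k$ is supported, using $n=k$.

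The sequences of derived towers, and the towers $R^0$, $R^1$ and $P^0$, are definable in $W_0[b]$ from elements of $W_0$. Everything in their transitive closures is definable from elements of $W_0$ and finitely many of the points just considered. So they all belong to $M$. Since $M\of\bigcup_jU_j$ and $M$ has all their points, it computes each of them correctly from $\bar Q^0$ and $\bar Q^1$, which it defines by lemma \ref{L.W}(4). The argument for $N$ is symmetric.

Suppose that $N$ contained a point of $P^0_0$. By translating, it would contain the point $p(b^0)\in P^0_0$ induced by $b^0$. Then for some $j$ and $n$ there is a name $\dot y\in W_j$, fixed by $\Gamma^n_n\times\Gamma_n$, which $b_n$ forces to be the point induced by the first generic thread. If $\gamma\in\Gamma^n_n$, then $b+(\gamma,0)$ is a generic filter containing $b_n$, and so
$$p(b^0)+\gamma=p(b^0+\gamma)=\dot y^{b+(\gamma,0)}=\dot y^b=p(b^0).$$
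Thus $\Gamma^n_n\of\Gamma_0$, contrary to lemma \ref{L.groups}(3). The sentence saying that level $0$ of $R(\bar Q^0)'$ is nonempty is therefore true in $M$ and false in $N$.
\end{proof}

Let $(W;P^0,R^1)$ denote the structure $\seq{W,\in}$ with the points of the two towers adjoined as new sorts. On these sorts we keep only the level function, the action of $C$, the projections and the maps to $\bar Q^0$ and $\bar Q^1$. Define $(W;R^0,P^1)$ in the same way.

\begin{lemma}\label{L.skeleton}
$M$ is bi-interpretable with $(W;P^0,R^1)$, and $N$ with $(W;R^0,P^1)$, by interpretations that use no parameters.
\end{lemma}

\begin{proof}
By symmetry we need only treat $M$. Lemmas \ref{L.W}(4) and \ref{L.different} show that $M$ defines $(W;P^0,R^1)$.

For the other direction, put $S_n=P^0_n\times R^1_n$. The group $C^2$ acts transitively on $S_n$ with stabilizer exactly $\Lambda_n$, and there is an equivariant map $c\mapsto\hat c$ from $S_n$ to level $n$ of $\QQ$. Let $e_n\in S_n$ be the point induced by $b$, so that $\hat e_n=b_n$. A \emph{code} is a pair $(\dot y,c)$, where $c\in S_n$ for some $n$ and $\dot y\in W$ is a hereditarily symmetric name fixed by $\Lambda_n$. Its value is
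$$\val(\dot y,e_n+\delta)=\dot y^{b+\delta}.$$
This is well defined, and the values of codes are exactly the elements of $M$.

We claim that $\val(\dot y,c)\in\val(\dot z,d)$ if and only if there are $k<\omega$, $e\in S_k$ and $\delta\in C^2$ such that
$$e\text{ projects to }c,\qquad e+\delta\text{ projects to }d,\qquad\hat e\Vdash\dot y\in\delta\dot z.$$
Indeed, if $e=e_k+\varepsilon$ and the first two conditions hold, then the two values are $\dot y^{b+\varepsilon}$ and $(\delta\dot z)^{b+\varepsilon}$, while $\hat e=b_k+\varepsilon$. Such $\varepsilon$ and $\delta$ always exist, and they work for all large $k$. So the claim is the forcing theorem for the generic $b+\varepsilon$. The same argument applies to equality. Atomic forcing is definable in $W$, and thus the codes give an interpretation of $M$ in $(W;P^0,R^1)$, in which neither $b$ nor $\seq{e_n}_n$ is mentioned.

It remains to define the two isomorphisms. For $\alpha<\lambda$, the codes whose names lie in $V_\alpha^W$ form a set in some $M_j$, as does the membership relation on them. Their values form a transitive set, so the restriction of $\val$ to these codes is the collapsing map of that relation. This map belongs to $M_j$ and has rank below $\lambda$. Hence $M$ defines $\val$, as the union of these collapsing maps.

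In the other direction, send $w\in W$ to the codes $(\check w,c)$. By symmetrizing the natural names for the induced points, we obtain a sequence $\seq{\dot p_n,\dot r_n}_n\in W$ of hereditarily symmetric names, the $n$th pair fixed by $\Lambda_n$, such that $(\dot p_n^{b+\delta},\dot r_n^{b+\delta})=e_n+\delta$ for all $\delta$. For $(p,r)\in S_n$, the codes $(\dot p_n,(p,r))$ and $(\dot r_n,(p,r))$ then have values $p$ and $r$. With this sequence as a parameter, $(W;P^0,R^1)$ defines the isomorphism with its copy.
\end{proof}

Now we put the third tower to use.

\begin{lemma}\label{L.twist}
$(W;P^0,R^1)$ and $(W;R^0,P^1)$ are bi-interpretable without parameters.
\end{lemma}

\begin{proof}
Let $Y$ be $P^i$ or $R^i$. Define $Y\otimes\bar T$ to have as its $n$th level the quotient of $Y_n\times\bar T_n$ by the identifications $(y,t)\sim(y+\gamma,t+\gamma)$, with $C$ acting on the first coordinate. The stabilizer $\Gamma_n$ of $\bar T_n$ is contained in that of $Y_n$, so this is a tower of the same type as $Y$.

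It lies over the other tower $\bar Q^{1-i}$. Namely, send $[y,t]$ to the unique point that is related by the copy of $B_n$ to $t$ and the image of $y$ in $\bar Q^i_n$. This map is well defined because $\gamma+\gamma=0$, and it is equivariant and commutes with the projections. By lemma \ref{L.W}(4), the whole construction is definable from $W$ and $Y$.

In $L[G]$, the thread of $Y$ induced by $b^i$ and the zero thread of $\bar T$ together give a thread of $Y\otimes\bar T$ over $b^{1-i}$. Consequently
$$P^i\otimes\bar T\cong P^{1-i}\qquad\text{and}\qquad R^i\otimes\bar T\cong R^{1-i}$$
over $\bar Q^{1-i}$. These isomorphisms need not be definable. They show that each of our two structures interprets the other, by keeping $W$ and applying $\otimes\,\bar T$ to both towers.

Going there and back replaces $Y$ with $(Y\otimes\bar T)\otimes\bar T$. The map $y\mapsto[[y,t],t]$ does not depend on the choice of $t\in\bar T_n$, again because $\gamma+\gamma=0$. It is therefore definable, and it is an isomorphism of towers over $\bar Q^i$.
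\end{proof}

\begin{proof}[Proof of theorem \ref{T.main}]
By section \ref{S.models}, the transitive sets $M$ and $N$ of $L[G]$ satisfy $\ZR_1+\Cov$. They are bi-interpretable without parameters by lemmas \ref{L.skeleton}, \ref{L.twist} and \ref{L.parameters}, and their theories differ by lemma \ref{L.different}.

We remove the forcing by the absoluteness argument used in \cite{FH}. A countable elementary substructure of $M$ and the model it interprets collapse to countable transitive models with the same properties. The existence of such a pair is a $\Sigma^1_2$ statement. It is forced over $L$, and so it is true, by Shoenfield's theorem.

The complete theories of the two models are distinct bi-interpretable extensions of $\ZR_1+\Cov$. So tightness fails for every subtheory, and with it semantic tightness and solidity.
\end{proof}

\section{Internal categoricity fails for $\ZR$}

V\"a\"an\"anen \cite{V} proved that two membership relations on one domain are isomorphic if each satisfies $\ZFC$ with the schemes extended to the language of both. Freire and Hamkins \cite{FH} noted that choice is not needed for this, and showed that power set is. Our models show that the axiom of ranks cannot take the place of replacement.

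\begin{theorem}\label{T.synonymy}
The models $M$ and $N$ of theorem \ref{T.main} are synonymous: there is a relation $\in^*$ on $M$ with $\seq{M,\in^*}\cong\seq{N,\in}$, such that each of $\in$ and $\in^*$ is definable from the other. So both relations are well founded and satisfy $\ZR$ with separation in the common language, although their theories differ.
\end{theorem}

\begin{proof}
We use the Schr\"oder--Bernstein argument of Friedman and Visser \cite{FV}. By pairing and Scott's trick, we may take the copy $N^*$ of $N$ to be a definable subclass of $M$ with true equality, and the copy of $M$ inside it to be a subclass of $N^*$. So $M$ injects definably into $N^*$. The Schr\"oder--Bernstein construction for classes needs only finite sequences and induction, and it gives a definable bijection of $M$ with $N^*$. Let $\in^*$ be the pullback of the membership relation of $N^*$.

Every $M$-definable relation on $N^*$ is definable in $N^*$: evaluate its definition in the inner copy of $M$, and pull the result back along the definable isomorphism of $N^*$ with its own inner copy, which is unique by rigidity. Applying this to the image of $\in$ under the bijection, we see that $\in$ is definable from $\in^*$.
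\end{proof}

\section{$\ZR$ with $\Sigma_2$-collection and covering is solid}

Our models satisfy $\Sigma_1$-collection and covering. We now show that no such example satisfies $\Sigma_2$-collection and covering. The hypothesis is needed only for the middle model.

\begin{theorem}\label{T.solid}
Suppose that $M\models\ZR$ interprets $N$, that $N$ interprets $K$, and that $M$ defines an isomorphism $M\cong K$. If $N$ satisfies either $\ZF$ or $\ZR_2+\Cov$, then $N$ defines an isomorphism $K\cong N$. In particular, $\ZR_2+\Cov$ is solid.
\end{theorem}

The outline is that of Enayat's proof for $\ZF$. The new point is to keep the complexity of the partial isomorphisms bounded. We work in $N$, where \emph{class} means class definable with parameters. Call a class \emph{small} if some class function injects it into a set. Since this quantifies over classes, it is not on its face a first-order notion.

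Let $\OD_p$ be the class of sets definable in some $V_\alpha$ from $p$ and ordinals. Such definitions are coded by ordinals, which gives a well-order of $\OD_p$, uniformly in $p$. The relation ``$\xi$ codes a definition of $y$ from $p$'' is $\Sigma_2$, and a set definable in some $V_\alpha$ from members of $\OD_p$ is again in $\OD_p$.

In the next two lemmas we assume that $N$ satisfies $\ZR_2+\Cov$ but not $\ZF$. Then some class function on a set has values of unbounded rank. Comparing these ranks prewellorders the set, and collapsing the prewellorder gives an ordinal $\delta$ and a definable cofinal sequence of ordinals $\seq{\beta_i\mid i<\delta}$.

\begin{lemma}\label{L.local}
For every class $A$ there is a set $p$ such that $A\cap V_\beta\in\OD_p$ for all $\beta$.
\end{lemma}

\begin{proof}
We show by induction on formulas $\varphi$ that there is $p$ with $\{\vec x\in V_\beta\mid\varphi(\vec x)\}\in\OD_p$ for all $\beta$. The parameters of $A$ can then be added to $p$. The atomic and Boolean cases are clear. Suppose that $p$ works for $\varphi(\vec x,y)$. Then each set
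$$A_{i,k}=\{\vec x\in V_{\beta_i}\mid\exists y\in V_{\beta_k}\,\varphi(\vec x,y)\}$$
is in $\OD_p$. For fixed $i$, the family $\{A_{i,k}\mid k<\delta\}$ is a set, by power set and separation. By $\Sigma_2$-collection, the least codes of its members form a set $c_i$ of ordinals, and $|c_i|\leq|\delta|$.

Let $\nu=\max(|\delta|,\aleph_1)$. Using $\Cov$, let $d_i$ be the $L$-least set of ordinals that contains $c_i$ and has order type below $\nu^+$. By separation,
$$q=\{(i,\xi)\in\delta\times\nu^+\mid\text{the $\xi$th element of $d_i$ is in }c_i\}$$
is a set. Since $d_i$ is constructible, $c_i\in\OD_q$. Hence
$$\{\vec x\in V_{\beta_i}\mid\exists y\,\varphi(\vec x,y)\}=\bigcup_{k<\delta}A_{i,k}$$
is in $\OD_{(p,q)}$ for every $i$. As the $\beta_i$ are cofinal, $(p,q)$ works for $\exists y\,\varphi$.
\end{proof}

\begin{lemma}\label{L.small}
A class $A$ is small if and only if there are $p$ and $\alpha$ such that, for every $\beta$, some injection $A\cap V_\beta\to V_\alpha$ lies in $\OD_p$. In that case, an injection of $A$ into a set is definable uniformly from $A$, $p$ and $\alpha$.
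\end{lemma}

\begin{proof}
If $A$ is small, apply lemma \ref{L.local} to the graph of an injection. Conversely, let $g_i$ be the least injection $A\cap V_{\beta_i}\to V_\alpha$ in $\OD_p$. Send $x\in A$ to $(i,g_i(x))\in\delta\times V_\alpha$, where $i$ is least with $x\in V_{\beta_i}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T.solid}]
In either case of the theorem, smallness is first-order expressible in $N$ for the members of a definable family of classes, with uniformly definable injections. This is lemma \ref{L.small} if $\ZF$ fails, and under $\ZF$ the small classes are just the sets.

By Scott's trick, we may regard $K$ as a class of $N$ with true equality. Write $\ext(x)$ for the class of $K$-members of $x$. Every class of $N$ is definable in $M$, so separation in $M$ and the isomorphism $M\cong K$ show that $K$ is \emph{full}: every subclass of $\ext(x)$ is $\ext(y)$ for some $y\in K$. In particular, every nonempty subclass of $K$ has an element of least $K$-rank. For an ordinal $a$ of $K$, let $K_a=\ext(V_a^K)$.

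Suppose that $K_a$ is small. By separation its membership relation transfers to a set relation, which is extensional and well founded. So there is a class isomorphism $\pi_a$ from $K_a$ to a transitive set. It is unique, and hence it is definable uniformly in $a$, and these maps cohere. By fullness, for $c\leq a$ we have
$$\pi_a[K_c]=\bigcup_{d<c}\pow(\pi_a[K_d]).$$
So by induction the range of $\pi_a$ is some $V_\alpha$.

We claim that every $K_a$ is small. If not, then since smallness is expressible, there is a least counterexample $a$. The class $\pi=\bigcup_{c<a}\pi_c$ maps $\bigcup_{c<a}K_c$ bijectively onto some $V_\alpha$ or onto the universe. In the first case $x\mapsto\pi[\ext(x)]$ injects $K_a$ into $V_{\alpha+1}$, so $K_a$ is small after all. In the second case, fullness gives $y\in K$ with
$$\ext(y)=\{x\in\operatorname{dom}\pi\mid\pi(x)\in K\text{ and }x\notin\ext(\pi(x))\},$$
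and considering $\pi^{-1}(y)$ yields a contradiction.

Thus $\bigcup_a\pi_a$ is a definable isomorphism from $K$ onto some $V_\alpha$ or onto $N$. In the first case $N$ has a satisfaction relation for $V_\alpha$, and $M$ could pull it back to define its own satisfaction relation, contrary to Tarski's theorem. So $K\cong N$ definably in $N$, and hence $M\cong N$ definably in $M$.
\end{proof}

Gruza, Ko\l odziejczyk and \L e\l yk \cite{GKL} constructed solid proper subtheories of Peano arithmetic containing any given amount of induction. Theorem \ref{T.solid} yields an analogue for $\ZF$, by means of a disjunction of theories like the one used at the end of \cite{FH}.

\begin{corollary}\label{C.subtheory}
For $n\geq2$, the theory $\ZR_n+\{\Cov\vee\varphi\mid\varphi\text{ is an axiom of }\ZF\}$ is a solid subtheory of $\ZF$. It is a proper subtheory if $\ZF$ is consistent.
\end{corollary}

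\begin{proof}
Each of its models satisfies $\ZF$ or $\ZR_2+\Cov$, so theorem \ref{T.solid} applies. By reflection in $L$, the theory $\ZF$ proves that some $V_\alpha^L$ satisfies $\ZR_n+V{=}L$, and hence $\Cov$. So $\ZF$ proves the consistency of this subtheory, which is therefore proper by G\"odel's second incompleteness theorem.
\end{proof}

\section{Final remarks}

Full separation and the cumulative hierarchy do not suffice for Enayat's theorem. Glazer's result shows that adding choice restores it, and theorem \ref{T.solid} shows that adding $\Sigma_2$-collection and covering restores it too. Theorem \ref{T.solid} also explains why both of our models must violate replacement. Every model of $\ZF$ is bi-interpretable with a model of Z that violates replacement \cite{FH}, but none is bi-interpretable with such a model of $\ZR$.

We have not determined whether the covering hypothesis can be dropped.

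\begin{question}
Is $\ZR_2$ tight? Is $\ZR_n$ tight for some $n$?
\end{question}

By theorem \ref{T.solid}, covering would have to fail in both models of any counterexample. For all sufficiently large $n$, the covering theorem is provable in $\ZR_n$, and so both models would have to satisfy that $0^\sharp$ exists.

\end{document}
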